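\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}

\title{Reducible surgery on null-homologous knots in lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\begin{abstract}
Gainullin disproved Baker's cabling conjecture for lens spaces by finding a hyperbolic null-homologous knot of genus $1$ in $L(15,4)$ with a surgery to a connected sum of lens spaces. We classify the knots with these properties in all lens spaces. They form two infinite families, both coming from the Borromean rings. On the way we determine which lens spaces contain a null-homologous knot, of any genus, with a reducible surgery that divides the homology of the lens space between the summands.
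\end{abstract}

\maketitle

\section{Introduction}

Surgery on a hyperbolic knot is rarely reducible. In $S^3$ it is expected never to be. This is the Cabling Conjecture \cite{GS}, and Greene \cite{greene} has shown that such a surgery is at least never a connected sum of lens spaces.

Knots in lens spaces behave differently. Boyer and Zhang \cite[Example 7.8]{BZ} found a hyperbolic knot in $L(6,1)$ with a non-prime surgery, and further examples followed in \cite{EMW,kang}. Baker \cite{baker} placed all of them in one family and conjectured that there are no others. In particular, he predicted the following.

\begin{conj}[Baker]
A non-prime manifold obtained by surgery on a hyperbolic knot in a lens space has the form $L(r,1)\#L(s,1)$.
\end{conj}

Gainullin \cite{gainullin} refuted this with a hyperbolic null-homologous knot of genus $1$ in $L(15,4)$ that has a surgery to $L(5,3)\#L(3,2)$. Iwai \cite{iwai} extended his seiferter construction to give infinitely many counterexamples, and more manifolds with both lens space and reducible fillings appear in \cite{BHL}. These are all constructions of examples. In this paper we determine every knot that has the properties of Gainullin's. The corresponding problem for lens space surgeries is posed in \cite[Problem 36]{BDH}.

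Write $U(s)$ for $s$-surgery on the unknot and $L(p,q)=U(-p/q)$, so that $L(-p,-q)=L(p,q)$. We do not count $S^3$ or $S^1\times S^2$ as lens spaces. After surgeries with slopes $r$ and $s$ on two components of the Borromean rings, the third becomes a knot
$$B(r,s)\subset U(r)\#U(s).$$
For $r\in\{2,3\}$ put $c=6-r$. For an integer $k\neq0$, let $K_{r,k}$ be the dual knot of $+1$-surgery on $B(r,c+1/k)$, and set
\begin{align*}
L_{2,k}&=L(8k+2,4k+3), & Y_{2,k}&=L(2,1)\#L(4k+1,4),\\
L_{3,k}&=L(9k+3,3k+2), & Y_{3,k}&=L(3,2)\#L(3k+1,3).
\end{align*}

\begin{theorem}\label{main1}
Suppose that a surgery on a null-homologous knot $K$ in a lens space $L$ gives a connected sum $Y$ of two or more lens spaces. The following are equivalent.
\begin{itemize}
\item[(a)] $K$ is hyperbolic and has genus $1$.
\item[(b)] $|H_1(Y)|=|H_1(L)|$.
\item[(c)] Up to a homeomorphism, possibly reversing orientation, $K$ is one of the knots $K_{r,k}\subset L_{r,k}$, the slope is $-1$ and $Y=Y_{r,k}$.
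\end{itemize}
\end{theorem}

It follows that Gainullin's knot is $K_{3,-2}$ and is the only knot of its kind in $L(15,4)$. The knot of Boyer and Zhang is $K_{2,-1}=K_{3,-1}$.

The knots $K_{r,k}$ come directly from the known lens space surgeries on the Whitehead link \cite{MP,bakerTori}, and others among them may occur in the families cited above. The substance of Theorem \ref{main1} is that the list is complete. We identify $L$ and $Y$ by Casson--Gordon signatures. We then identify the knot by showing that $Y$ and $-L$ have too few tight contact structures for the complement of its Seifert surface to be complicated. This step follows the idea of Ghiggini's proof that Floer homology detects genus $1$ fibred knots \cite{ghiggini}; see also \cite{BS}.

The signature argument needs no assumption on the genus, the slope or the summands. If $Y$ is any surgery on a null-homologous knot in $L$, killing the class of the dual knot gives a surjection $H_1(Y)\to H_1(L)$. Call the surgery \emph{splitting} if $Y=Y_1\#Y_2$, where the images of $H_1(Y_1)$ and $H_1(Y_2)$ are both non-zero and have $H_1(L)$ as their direct sum.

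\begin{theorem}\label{main2}
A lens space contains a null-homologous knot with a splitting surgery if and only if it is homeomorphic to
$$L(9k+3,\,3k+2)\quad\text{or}\quad L(8kl-2,\,4kl+2k-1)$$
for non-zero integers $k$, $l$. In each of these spaces the knot can be chosen to be hyperbolic and of arbitrarily large genus.
\end{theorem}

So in any other lens space, if $\pm1$-surgery on a null-homologous knot gives $Y_1\#Y_2$, then $Y_1$ or $Y_2$ is a homology sphere.

Finally, the genus condition in Theorem \ref{main1} cannot be dropped.

\begin{prop}\label{higher}
Every $L_{r,k}$ contains hyperbolic null-homologous knots of arbitrarily large genus with a surgery to a connected sum of two lens spaces.
\end{prop}

We do not classify the knots of higher genus; see Section \ref{sec:obs}.

\section{Overview of the construction}\label{sec:construction}

We use two known results on reducible surgery throughout.

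\begin{theorem}[{\cite[Corollary 1.4]{BZ}, \cite{baker}, \cite{GL87}}]\label{known}
Suppose a knot with irreducible exterior in a lens space or $S^3$ has a non-prime surgery. Then the surgery is integral. If the knot is not hyperbolic, then it is a torus knot, a cable or a Klein bottle knot, and the slope is that of the associated essential annulus.
\end{theorem}

\begin{theorem}[\cite{MS}]\label{MSbound}
If $n/m$-surgery on a hyperbolic null-homologous knot of genus $g$ is reducible, then $|n|\le 2g-1$.
\end{theorem}

As in \cite{gainullin}, we deduce hyperbolicity from Theorem \ref{known}.

\begin{lemma}\label{hyperbolic}
A splitting surgery on a null-homologous knot $K\subset L$ is integral. If its slope is not $0$, then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $Y=Y_1\#Y_2$ be as in the definition. By the Kurosh subgroup theorem, the fundamental group of an irreducible summand of $Y$ is conjugate into $\pi_1(Y_1)$ or $\pi_1(Y_2)$. So the homology of such a summand cannot map onto $H_1(L)$. In particular $K$ does not lie in a ball. Its exterior is therefore irreducible and the surgery is integral.

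Suppose that the slope is non-zero and $K$ is not hyperbolic. Klein bottle knots have order $2$ in homology, so $K$ is a cable of a knot $C$, where we regard torus knots as cables of cores. Then $Y=Z'\#Z$, with $Z'$ a lens space and $Z$ a non-integral surgery on $C$. The rational homology sphere $Z$ is irreducible by Theorem \ref{known}. The dual of $K$ is the connected sum of a core of $Z'$ and a knot in $Z$. Hence the image of $H_1(Z')$ in $H_1(L)$ lies in that of $H_1(Z)$. So $H_1(Z)$ maps onto $H_1(L)$, a contradiction.
\end{proof}

Let $T$ be a once-punctured torus, $\alpha,\beta\subset T$ two curves meeting once, and $\tau_\alpha,\tau_\beta$ the right-handed Dehn twists. It is standard that $B(0,0)$ is the binding of the open book $(T,\mathrm{id})$. The cores of the two surgery solid tori are copies of $\alpha$ and $\beta$ on different pages, and their page framings are the meridians of the Borromean components. So for integers $r$, $s$, the knot $B(r,s)$ is the binding of $(T,\tau_\alpha^r\tau_\beta^s)$.

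\begin{lemma}\label{examples}
The knot $K_{r,k}$ is a hyperbolic null-homologous knot of genus $1$ in $L_{r,k}$, and its $-1$-surgery is $Y_{r,k}$.
\end{lemma}

\begin{proof}
By the symmetry of the Borromean rings, $K_{r,k}$ lies in the $(c+1/k)$-surgery on $B(1,r)$. The mapping class $(\tau_\alpha\tau_\beta^r)^c$ is the boundary twist, and $\tau_\alpha\tau_\beta^r$ is freely isotopic to a rotation of order $c$. So the exterior of $B(1,r)$ is Seifert fibred over the disc, with fibre slope $c$. Its exceptional fibres have invariants $(r,\pm1)$ and $(c,\pm1)$, with the same sign.

Up to an overall orientation, the fillings at distance one from the fibre therefore bound the linear plumbings with weights $-r,-j,-c$, for $j\in\Z$. Their homology has order $|rcj-r-c|$. Comparing orders, the meridian gives $j=1$ and the slope $c+1/k$ gives $j=k+1$. For $j=1$ a regular fibre has self-linking $+c$, so this orientation is the right one. For $j=k+1$ the boundary is $L(rck+r,ck+c-1)=L_{r,k}$.

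The knot $B(r,s)$ bounds a once-punctured torus, hence so does $K_{r,k}$. Its $-1$-surgery is $U(r)\#U(c+1/k)=Y_{r,k}$. This surgery is splitting, so $K_{r,k}$ is hyperbolic by Lemma \ref{hyperbolic}.
\end{proof}

Our other examples are curves on once-punctured tori, like the knots of \cite{baker}.

\begin{lemma}\label{curves}
Let $N$ be the exterior of a knot in a lens space $L$, and let $T\subset N$ be a properly embedded once-punctured torus. Suppose that the distance $a$ from $\partial T$ to the meridian satisfies $1<a<|H_1(L)|$. Suppose also that the quadratic form $Q(x)=\mathrm{lk}(x,x^+)$ on $H_1(T)$ is not zero. Then $T$ contains hyperbolic null-homologous knots of arbitrarily large genus whose surface framings give splitting surgeries of non-zero slope.
\end{lemma}

\begin{proof}
Let $\nu\subset\partial N$ be a curve meeting $\partial T$ once. Then $H_1(N)=\Z\nu\oplus G$, where the torsion subgroup $G$ consists of the classes having zero intersection with $T$. So $H_1(L)=(\Z/a)\nu\oplus G$, and both summands are non-zero.

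Let $K\subset T$ be a non-separating curve that is null-homologous in $L$. Surgery along the surface framing compresses $T$ to a disc. A neighbourhood of the union of this disc and $L\setminus N$ is a punctured lens space, whose homology is generated by $\nu$. Loops in the complementary summand can be moved into $N\setminus T$, so they represent elements of $G$. Hence the surgery is splitting. Its slope is $Q(K)$.

Let $p=|H_1(L)|$. Since $H_1(L)$ is cyclic, $H_1(T)$ has a basis $x,y$ with $x$ null-homologous in $L$. For $i\in\Z$, the classes $x+ipy$ and $(1+ip)x+py$ are primitive in $T$ and null-homologous in $L$. A non-zero quadratic form is unbounded on them. Now apply Lemma \ref{hyperbolic} and Theorem \ref{MSbound}.
\end{proof}

\section{Signatures of the surgery trace and the proof of Theorem \ref{main2}}\label{sec:signatures}

Fix a splitting surgery from $L=L(p,q)$ to $Y=Y_1\#Y_2$, with $p>0$. Write $H=H_1(L)=A\oplus B$, where $A$ and $B$ are the images of $H_1(Y_1)$ and $H_1(Y_2)$. Their orders $a,b\ge2$ are coprime.

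\subsection{The signature identity}

For a closed oriented $3$-manifold $Z$ and a finite order character $\chi$ of $H_1(Z)$, let $\sigma(Z,\chi)$ be the invariant of \cite{APS,CG}. It is additive under connected sum, and $\sigma(\partial W,\chi)=\mathrm{sign}_\chi(W)-\mathrm{sign}(W)$ whenever $\chi$ extends over the $4$-manifold $W$. For a suitable identification $H=\Z/p$, the formula for lens spaces \cite[Proposition 2.12]{APS} reads
\begin{equation}\label{lens}
\sum_\chi\sigma(L,\chi)\overline{\chi(g)}=f(g):=\cot\frac{\pi g}{p}\cot\frac{\pi qg}{p}\qquad(g\neq0).
\end{equation}

By Lemma \ref{hyperbolic} the surgery is integral. Its trace $W$ has $H_1(W)=H$. For a character $\chi$ of $H$ put $\epsilon(\chi)=\mathrm{sign}_\chi(W)$, so that $\epsilon(\bar\chi)=\epsilon(\chi)$.

If $\chi\neq1$, then $H_*(L;\mathbb C_\chi)=0$. So the twisted homology of $W$ is one-dimensional and lies in degree $2$, and $H_1(Y;\mathbb C_\chi)$ is the cokernel of the twisted intersection form. Therefore
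\begin{equation}\label{nullity}
|\epsilon(\chi)|+\dim H_1(Y;\mathbb C_\chi)=1\qquad(\chi\ne1).
\end{equation}
If $\chi$ is non-trivial on exactly $j\geq1$ summands of a connected sum $\#Z_i$, Mayer--Vietoris gives
\begin{equation}\label{MV}
\dim H_1(\#Z_i;\mathbb C_\chi)=j-1+\sum_i\dim H_1(Z_i;\mathbb C_\chi).
\end{equation}
In particular $\epsilon(\chi)=0$ unless $\chi$ is trivial on $A$ or on $B$.

Write elements of $H$ as $g=bx+ay$ with $x\in\Z/a$ and $y\in\Z/b$, and write $f(x,y)$ for $f(g)$. By the last remark,
$$\sum_\chi\epsilon(\chi)\overline{\chi(g)}=\epsilon(1)+h_A(x)+h_B(y).$$
Here $h_A$ collects the non-trivial characters that are trivial on $B$, and $h_B$ those that are trivial on $A$. Both functions are even.

Now take the Fourier transform of the identity
$$\sigma(Y_1,\chi)+\sigma(Y_2,\chi)-\sigma(L,\chi)=\epsilon(\chi)-\epsilon(1).$$
For $g\neq0$ we obtain
\begin{equation}\label{full}
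F_1(g)+F_2(g)=f(x,y)+\epsilon(1)+h_A(x)+h_B(y),
\end{equation}
where $F_i(g)=\sum_\chi\sigma(Y_i,\chi)\overline{\chi(g)}$. Since $\sigma(Y_1,\chi)$ depends only on $\chi|_A$, the function $F_1$ is supported on $A$. Likewise $F_2$ is supported on $B$. Hence
\begin{equation}\label{key}
-f(x,y)=\epsilon(1)+h_A(x)+h_B(y)\qquad(x\neq0,\ y\neq0).
\end{equation}

We need the following familiar rigidity property.

\begin{lemma}\label{rigid}
Let $u,v,u',v'$ be units modulo $p\geq3$. If
$$\cot\frac{\pi ug}{p}\cot\frac{\pi vg}{p}=\cot\frac{\pi u'g}{p}\cot\frac{\pi v'g}{p}$$
for all $g\not\equiv0$, then $\{u',v'\}=\pm\{u,v\}$ modulo $p$.
\end{lemma}

\begin{proof}
Clearing denominators gives
$$(1+z^{u+v})(z^{u'}+z^{v'})=(1+z^{u'+v'})(z^u+z^v)$$
for every $p$-th root of unity $z$, including $1$. So the two sides have the same exponents modulo $p$. If one of $u',v'$ equals one of $u,v$, cancel the common cotangent at $g=1$ to see that the other two agree. Otherwise $\{u',v'\}=\{u'+v'+u,\,u'+v'+v\}$, and so $\{u,v\}=-\{u',v'\}$.
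\end{proof}

\subsection{Both orders at least three}\label{three}

Suppose $a,b\geq3$. By \eqref{key}, $f(-x,y)=f(x,y)$ when $x,y\ne0$. This also holds when just one of $x,y$ is zero, because $f$ is even. The map $(x,y)\mapsto(-x,y)$ is multiplication by a unit other than $\pm1$, and by Lemma \ref{rigid} this unit is $\pm q$. After reversing orientations if necessary,
\begin{equation}\label{qcong}
q\equiv1\pmod a,\qquad q\equiv-1\pmod b.
\end{equation}
Put $X=\cos(2\pi x/a)$ and $Z=\cos(2\pi y/b)$. Then
\begin{equation}\label{fXZ}
f(x,y)=\cot\Big(\frac{\pi x}a+\frac{\pi y}b\Big)\cot\Big(\frac{\pi x}a-\frac{\pi y}b\Big)=\frac{Z+X}{Z-X}.
\end{equation}

Suppose $a,b\geq4$, so that $X$ and $Z$ each take at least two values on non-zero arguments. For two such values $X\neq X'$, the difference of the corresponding values of $f$ is
$$\frac{2Z(X-X')}{(Z-X)(Z-X')}.$$
By \eqref{key} this does not depend on $Z$. Equating it at $Z\ne Z'$ gives $XX'=ZZ'$.

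Three distinct numbers cannot have all pairwise products equal. So $X$ and $Z$ each take exactly two values, and $\{a,b\}=\{4,5\}$. But then the two products are $0$ and $-1/4$, a contradiction.

We may thus assume $a=3$. Write $b=|3k+1|$. Then \eqref{qcong} says that $L$ is homeomorphic to $L(9k+3,3k+2)$.

\subsection{Order two}\label{two}

Suppose $a=2$, so that $b$ and $q$ are odd. After reversing orientations if necessary, there is an even integer $m$ with $0<m<b$ and $mq\equiv1\pmod b$.

In $\Z[z]/(z^b-1)$ let $e(z)=\sum_{j=1}^{b-1}(-1)^jz^j$, so that $(1+z)e(z)=1-z$. Write
$$e(z^q)=\sum_j\delta_jz^j,\qquad e(z)e(z^q)=\sum_jn_jz^j.$$
Then $\delta_j=(-1)^{\lfloor mj/b\rfloor}$ for $1\le j\le b-1$, and
\begin{equation}\label{recurrence}
n_j+n_{j-1}=\delta_j-\delta_{j-1}.
\end{equation}
At $z=\exp(2\pi iy/b)\neq1$ we have
$$f(1,y)=\tan\frac{\pi y}{b}\tan\frac{\pi qy}{b}=-e(z)e(z^q).$$
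So by \eqref{key}, the numbers $n_1,\dots,n_{b-1}$ differ by a common constant from values of $\epsilon$. By \eqref{nullity}, any two of them differ by at most $2$.

The sequence $\delta_1,\dots,\delta_{b-1}$ consists of $m$ maximal runs of equal signs. We claim that every run other than the first and last has even length. If such a run $\delta_j,\dots,\delta_{j'}$ had odd length, \eqref{recurrence} would give
$$n_{j-1}+n_j=2\delta_j,\qquad n_{j'}=n_j,\qquad n_{j'}+n_{j'+1}=-2\delta_j.$$
Then $|n_{j-1}-n_{j'+1}|=4$, which is impossible.

Write $b=wm+\rho$ with $0<\rho<m$. Each of the $m-2$ inner runs has length $w$ or $w+1$. Their total length is $(m-2)w+\rho-1$, so exactly $\rho-1$ of them have length $w+1$. If $m\geq4$, it follows that either $\rho=1$ and $w$ is even, or $\rho=m-1$ and $w$ is odd. In both cases $b\equiv\pm1\pmod{2m}$, and this also holds when $m=2$.

Setting $m=2l$, we conclude that for some $k\ne0$
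\begin{equation}\label{kl}
b=|4kl-1|,\qquad q\equiv2k\pmod b.
\end{equation}
As $q$ is odd, $L$ is homeomorphic to $L(8kl-2,4kl+2k-1)$.

\subsection{Proof of Theorem \ref{main2}}

Sections \ref{three} and \ref{two} show that only the listed spaces can occur. For the converse we apply Lemma \ref{curves}.

In $L_{r,k}$, and in particular in $L(9k+3,3k+2)$, let $N$ be the exterior of $B(1,r)$ and $T$ its fibre. The distance is $|ck+1|=|H_1(L_{r,k})|/r>1$. The form $Q$ is non-zero because $T$ contains a Hopf band.

In $L(8kl-2,4kl+2k-1)$, consider the slopes
$$(0,1),\quad(2,1),\quad(4l,2l+1),\quad(8kl-2,4kl+2k-1)$$
on the Heegaard torus. The first and last are the two meridians. Consecutive slopes have distance $2$, so they cobound a twice-punctured projective plane in a thickened torus. Stacking these and capping with meridian discs gives a closed non-orientable surface of genus $3$, as in \cite{BW}. It is the union of a M\"obius band and a once-punctured torus $T$.

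Let $N$ be the exterior of the core of the band. The distance is $2$, and the torsion subgroup of $H_1(N)$ has odd order $|4kl-1|\geq3$. So for a basis $x,y$ of $H_1(T)$, the numbers $\mathrm{lk}(x,y^+)$ and $\mathrm{lk}(y,x^+)$ have odd denominators. Their difference is $\pm1$, so their sum is not zero. Hence $Q\ne0$. \qed

\section{The connected sums that can occur}

When the summands are lens spaces, the remaining cases of \eqref{full} determine them.

\begin{prop}\label{pairs}
If condition (b) of Theorem \ref{main1} holds, then $K$ is hyperbolic and the slope is $\pm1$. Moreover, after possibly reversing both orientations, $(L,Y)=(L_{r,k},Y_{r,k})$ for some $r$ and $k$.
\end{prop}

\begin{proof}
The map $H_1(Y)\to H_1(L)$ is an isomorphism, so the surgery is splitting. The first sentence follows from Lemma \ref{hyperbolic}. Applying \eqref{nullity} and \eqref{MV} to a faithful character shows that $Y$ has exactly two summands $Y_1$, $Y_2$. By Section \ref{sec:signatures} we may assume that $a=2$, or that $a=3$ and $b\geq4$.

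Let $f_i$ be the function \eqref{lens} for $Y_i$. Then $F_1=bf_1$ on $A\setminus0$ and $F_2=af_2$ on $B\setminus0$. On the one or two characters occurring in $h_A$, the signature $\epsilon$ takes a single value $\eta$. By \eqref{nullity} and \eqref{MV}, $\eta=\pm1$. We have $h_A(0)-h_A(1)=a\eta$, so \eqref{full} and \eqref{key} give
\begin{equation}\label{f2}
f_2(y)=\eta+\frac{f(0,y)-f(1,y)}{a}\qquad(y\ne0).
\end{equation}
By Lemma \ref{rigid}, $f_2$ determines the oriented lens space $Y_2$.

Below we compare multisets in $(\Z/b)/\pm$. This is justified because the functions $\cos j\theta$ on $(2\pi/b)\Z$, for $j\in(\Z/b)/\pm$, are linearly independent.

\smallskip
\textbf{Case 1: $a=3$.} Orient so that \eqref{qcong} holds. With $\theta=\pi y/b$, equations \eqref{fXZ} and \eqref{f2} give
$$f_2(y)=\eta-1-\cot\theta\cot3\theta.$$
Suppose $\eta=-1$. Then $\cot u\theta\cot v\theta=2+\cot\theta\cot3\theta$ for some units $u,v$ modulo $b$. If $b$ is even, this fails at $\theta=\pi/2$.

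If $b$ is odd, restrict to $\theta\in(2\pi/b)\Z$ and put $t=u+v$, $t'=u-v$. Clearing denominators gives
$$2\cos t\theta\cos2\theta=\cos t\theta\cos4\theta+\cos t'\theta\cos2\theta,$$
which also holds at $\theta=0$. So both $t+4$ and $t-4$ are congruent to one of $\pm(t\pm2)$. As $b\geq5$, the first condition gives $t\equiv-1$ or $-3$, and the second gives $t\equiv1$ or $3$. These are incompatible.

Thus $\eta=1$ and $Y_2=L(b,-3)$. At $(x,y)=(1,0)$, equation \eqref{full} gives $bf_1(1)\equiv1/3\pmod{\Z}$. Since $f_1(1)=\pm1/3$ for $Y_1=L(3,\pm1)$, we get $Y_1=L(3,b)$. This is the pair $(L_{3,k},Y_{3,k})$ if $3k+1=-b$, and its mirror image if $3k+1=b$.

\smallskip
\textbf{Case 2: $a=2$.} Let $k,l$ be as in \eqref{kl}. Reversing orientations changes the signs of $\eta$, $k$ and $l$, so assume $\eta=1$. Changing the generator of $H$ by the factor $q$ inverts $q$ and interchanges $k$ and $l$. So assume also that $|k|\le|l|$, and that $k<0$ if $k=-l$.

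With $\theta=2\pi y/b$, equation \eqref{f2} becomes
\begin{equation}\label{f2two}
f_2(y)=1+\frac{\cos\theta+\cos q\theta}{\sin\theta\sin q\theta}.
\end{equation}
Only the class of $q$ modulo $b$ matters here, so we now let $q$ denote the integer $2k$. As $b$ is odd, $f_2(y)=\cot u\theta\cot v\theta$ for some units $u,v$. Put $t=u+v$ and $t'=u-v$. Clearing denominators in \eqref{f2two} gives
$$\cos t\theta\,\big(\cos(q-1)\theta-\cos(q+1)\theta\big)=(\cos\theta+\cos q\theta)(\cos t'\theta-\cos t\theta),$$
again including $\theta=0$. Hence we have an equality of multisets
\begin{equation}\label{multiset}
\{t\pm1,\ t\pm q,\ t\pm(q-1)\}=\{t\pm(q+1),\ t'\pm1,\ t'\pm q\}.
\end{equation}

We claim that $q\equiv-2$ or $2q\equiv-1\pmod b$. Suppose not. Then $q+1$ is not congruent to an element of $\Omega=\{\pm1,\pm q,\pm(q-1)\}$. So $t+(q+1)$ and $t-(q+1)$ can match terms on the left of \eqref{multiset} only with a change of sign. This gives $w,w'\in\Omega$ with
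$$2t\equiv-(q+1)-w,\qquad D:=2(q+1)+w+w'\equiv0\pmod b.$$

If $k\geq1$, then $2\le D\le8k+2$. If $k\le-2$, then $-8|k|\le D\le4$, and $D=0$ only when $k=-2$ and $\{w,w'\}=\{1,5\}$. If $D\neq0$, then $4k^2-1\le b\le8|k|+2$, so $|k|\le2$. With our normalisation, these bounds leave three possibilities.
\begin{itemize}
\item $(q,b)$ is $(2,3)$, $(2,9)$ or $(\pm4,15)$. Then $q\equiv-1$ modulo a prime factor of $b$. Modulo that prime, \eqref{multiset} reads
$$\{t\pm1,t\pm1,t\pm2\}=\{t,t,t'\pm1,t'\pm1\}.$$
All multiplicities on the right are even, so $t+2\equiv\pm(t-2)$ and $t\equiv0$. Then $0$ occurs on the right but not on the left.
\item $(q,b)=(2,7)$. Then $\{w,w'\}=\{2,-1\}$ and $t\equiv\pm1$. Now $0$ occurs twice on the left of \eqref{multiset} and at most once on the right.
\item $q=-4$, $b\geq15$ and $\{w,w'\}=\{1,5\}$. Then $t\equiv\pm1$, and \eqref{multiset} reduces to $\{0,3,5,6\}=\{t'\pm1,t'\pm4\}$. So $t'\equiv\pm1$ or $\pm4$, and accordingly $6\equiv\pm2$ or $6\equiv\pm8$. Both are impossible for $b\geq15$.
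\end{itemize}
This proves the claim.

Inverting $q$ if necessary, we have $q\equiv-2\pmod b$, so $L=L(2b,b-2)$. Equation \eqref{f2two} simplifies to $f_2(y)=-\cot(\pi y/b)\cot(4\pi y/b)$, so $Y=L(2,1)\#L(b,-4)$. This is $(L_{2,k'},Y_{2,k'})$ if $4k'+1=-b$, and its mirror image if $4k'+1=b$.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Lemma \ref{examples} shows that (c) implies (a). Since $Y$ is a rational homology sphere, Theorem \ref{MSbound} shows that (a) implies (b). We now assume (b) and prove (c).

By Proposition \ref{pairs}, $K$ is hyperbolic, and after mirroring we may assume that the slope is $-1$. Let $J\subset Y$ be the dual knot and $M$ the common exterior. Then $L$ is $+1$-surgery on $J\subset Y$, and $-Y$ is $+1$-surgery on $K\subset-L$. Restriction identifies both $\Spinc(Y)$ and $\Spinc(L)$ with $\Spinc(M)$. Floer homology is taken over the field with two elements.

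\subsection{The knot Floer complex}

\begin{lemma}\label{trefoil}
Let $C$ be a null-homologous knot in an L-space $Z$ whose $+1$-surgery $Z'$ is an L-space. For each $\ft\in\Spinc(Z)$, the complex $CFK^\infty(Z,C,\ft)$ is, up to a shift in Maslov grading, that of the unknot or of the right-handed trefoil. Accordingly, $d(Z,\ft)-d(Z',\ft)$ is $0$ or $2$.
\end{lemma}

\begin{proof}
All positive integral surgeries on $C$ are L-spaces. So the complex is a staircase, by \cite[Section 3]{OSlens} applied in each $\Spinc$ structure (see \cite[Section 3]{RR}). Let $a_+\geq a_-$ be its extreme Alexander gradings. The vertical and horizontal homologies both compute $\widehat{HF}(Z,\ft)$. Comparing their gradings shows that $a_+$ and $-a_-$ are the total lengths of the vertical and of the horizontal steps. So either $a_+=a_-=0$ or $a_-<0<a_+$.

In the mapping cone of \cite{OSint}, both maps out of $\widehat A_i$ vanish on homology when $a_-<i<a_+$. Each such $i$ contributes to $\widehat{HF}(Z',\ft)$, so there is at most one. This leaves the two stated complexes. For these, $+1$ is a large slope, and the large surgery formula gives the $d$-invariants.
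\end{proof}

Put
$$S=\{\ft\in\Spinc(M): d(Y,\ft)-d(L,\ft)=2\}.$$
For both $J\subset Y$ and $K\subset-L$, this is the set where the trefoil complex occurs. Knot Floer homology detects the genus \cite{juhasz08}, so $S\ne\emptyset$ and $J$ has a Seifert surface $F$ of genus $1$. Its Alexander polynomial, normalised to equal $1$ at $z=1$, is
\begin{equation}\label{alexander}
1+\frac{|S|}{|H_1(L)|}(z-2+z^{-1}).
\end{equation}

We have $2|S|=\sum_\ft d(Y,\ft)-\sum_\ft d(L,\ft)$. So $|S|$ depends only on the oriented manifolds, and this difference is positive. The same applies to $(L_{r,k},Y_{r,k})$ by Lemma \ref{examples}. This excludes the reversal of orientations in Proposition \ref{pairs}, so
$$L=L_{r,k},\qquad Y=Y_{r,k}=U(r)\#U(c+1/k).$$

\subsection{Counting tight contact structures}

\begin{lemma}\label{count}
At most two elements of $S$ are induced by tight contact structures on both $Y$ and $-L$.
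\end{lemma}

\begin{proof}
Write $[a_1,\dots,a_n]$ for the boundary of the linear plumbing with weights $-a_i\le-2$, and $2^j$ for a string of $j$ twos. By \cite{giroux,honda}, its tight contact structures are Stein filled by the plumbing. They correspond to the vectors $\rho$ of rotation numbers with $|\rho_i|\le a_i-2$ and $\rho_i\equiv a_i\pmod2$. Their contact classes are non-zero, so the corresponding $d$-invariants satisfy
$$4d=n-\rho^TG^{-1}\rho,$$
where $-G$ is the intersection matrix. A tight structure on a connected sum is a sum of tight structures \cite{colin}.

We have $U(r)=[2^{r-1}]$ and
$$U(c+1/k)=\begin{cases}[2^{c-1},k+1]&k\geq1,\\ [2^{c-2}]&k=-1,\\ [2^{c-2},3,2^{|k|-2}]&k\le-2.\end{cases}$$
So if $k\le1$, then $Y$ has at most two tight contact structures.

Let $k\geq2$. A tight structure on $Y$ has $4d=5-cj^2/(ck+1)$ for some integer $j$. Also
$$-L=[2^{c-2},3,2^{k-2},3,2^{r-2}],$$
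which has $n=k+2$ and four tight structures. For the two whose non-zero rotation numbers are equal, $R=\rho^TG^{-1}\rho$ is
\begin{align*}
R&=\frac{3(2k-1)+(4k-1)+2\cdot3}{8k+2}=\frac{5k+1}{4k+1}&&\text{if }r=2,\\
R&=\frac{2(3k-1)+2(3k-1)+2\cdot4}{9k+3}=\frac43&&\text{if }r=3.
\end{align*}
The condition $d(Y,\ft)+d(-L,\ft)=2$ would give $R+cj^2/(ck+1)=k-1$. For $r=2$ this says $4j^2=4k^2-8k-2$, which fails modulo $4$. For $r=3$ the left side is not an integer. Only the other two tight structures on $-L$ remain.
\end{proof}

\subsection{Counting sutured hierarchies}

Let $E$ be the sutured manifold obtained by cutting $M$ along $F$. It is taut and $H_2(E)=0$. By \cite[Theorem 1.5]{juhasz08}, $SFH(E)$ is the extreme group of $\widehat{HFK}(Y,J)$. So it has rank $|S|$, it has rank at most one in each relative $\Spinc$ structure, and its support maps bijectively to $S$ when we reglue along $F$.

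By a \emph{hierarchy} of a taut balanced sutured manifold $N$ we mean a sequence of taut decompositions along surfaces that are nice in the sense of \cite{juhasz08,juhasz10}, ending in a product. It determines a relative $\Spinc$ structure on $N$, represented by a vector field that is vertical on the product and positively transverse to the decomposing surfaces. Let $h(N)$ be the number of relative $\Spinc$ structures that arise in this way.

We use the following results of Juh\'asz.
\begin{itemize}
\item[(J1)] Hierarchies exist. A nice decomposition of $N$ into $N'$ induces a map $\phi$ of relative $\Spinc$ structures by gluing vector fields. For $x$ in its image, $SFH(N,x)\cong\bigoplus_{\phi(x')=x}SFH(N',x')$. See \cite[Theorems 1.3 and 8.2]{juhasz08} and \cite[Section 5]{juhasz10}.
\item[(J2)] If $H_2(N)=0$, every face of the polytope spanned by the support of $SFH(N)$ is cut out by a nice taut decomposition \cite[Corollary 4.15]{juhasz10}.
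\item[(J3)] If moreover $N$ is connected, reduced, horizontally prime and not a product, then this polytope has dimension $b_1(N)$ \cite[Theorem 3]{juhasz10}. The need to exclude products is noted in \cite{GhoshLi}.
\end{itemize}
Here \emph{reduced} means that every incompressible product annulus is parallel to a suture. \emph{Horizontally prime} means that every horizontal surface is parallel to $R_+$ or $R_-$.

By (J1) and (J2), each vertex of the polytope comes from a hierarchy. So a manifold as in (J3) satisfies
\begin{equation}\label{vertices}
h(N)\geq b_1(N)+1.
\end{equation}
Furthermore, suppose $E'$ is obtained from $E$ by nice taut decompositions. Each $SFH(E,x)$ has rank at most one, so by (J1) the map $\phi$ is injective on the support of $SFH(E')$. Hence $h(E')\le h(E)$.

The next lemma is the key step. Its use of convex gluing along a Seifert surface is modelled on \cite{EV}.

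\begin{lemma}\label{hierarchies}
We have $h(E)\le2$.
\end{lemma}

\begin{proof}
A hierarchy of $E$, preceded by the decomposition along $F$, determines an element $\ft\in S$. Different relative $\Spinc$ structures give different elements. By Lemma \ref{count}, it suffices to show that $\ft$ is induced by tight contact structures on $Y$ and on $-L$. These conditions are invariant under conjugation, so conventions about conjugation play no role.

For $n\geq1$, give $M$ two sutures $\Gamma_n$ of slope $-n$. Decomposing $(M,\Gamma_n)$ along $F$ gives $E$. By finger moves \cite[Lemma 4.5]{juhasz08}, we may assume that every boundary curve of every decomposing surface meets the sutures. Each decomposition is then a convex decomposition with boundary-parallel dividing set.

Start with the standard tight structure on the final product and glue back. This gives a contact structure $\xi_n$ on $(M,\Gamma_n)$. Its coorientation is homotopic to the vector field of the hierarchy, so it induces $\ft$. Under such a gluing, the inclusion of sutured Floer homology as a direct summand takes contact class to contact class \cite[Theorem 6.2]{HKM}. So $EH(\xi_n)$ is a non-zero element of the summand
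$$V_n\subset SFH(-M,-\Gamma_n)$$
cut out by $F$. This summand is an entire extreme Alexander grading, and $\dim V_n=|S|$ for all $n$.

Fill in a standard Legendrian neighbourhood. We obtain a contact structure on $Y$ inducing $\ft$, and a Legendrian representative $J_n$ of $J$ with $tb=-n$. The dividing set of $F$ consists of $n$ boundary-parallel arcs, so we can orient $J_n$ to have $rot=-n-1$.

By \cite[Theorems 1.1 and 1.5]{EVZ}, the direct limit of the groups $SFH(-M,-\Gamma_n)$ under negative stabilisation is $HFK^-(-Y,J)$, compatibly with Alexander gradings. In the limit, $EH(\xi_n)$ becomes the Legendrian invariant $\mathcal L(J_n)$ of \cite{LOSS}. Its Alexander grading is $(tb-rot+1)/2=1$ \cite{OSt}. So the spaces $V_n$ form the part of the direct system in grading $1$.

By Lemma \ref{trefoil}, the complex of $J\subset-Y$ consists of $|S|$ left-handed trefoil complexes and some unknot complexes. For the left-handed trefoil, $HFK^-$ in Alexander grading $1$ is spanned by the generator of the tower. So $HFK^-(-Y,J,1)$ has dimension $|S|$ and contains no non-zero $U$-torsion.

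Since this limit is finite-dimensional, $V_n$ maps onto it for large $n$. The dimensions agree, so the map is then injective. Thus $\mathcal L(J_n)$ is not $U$-torsion. In an overtwisted manifold $\mathcal L$ is always $U$-torsion \cite[Theorem 1.2]{LOSS}. Hence our contact structure on $Y$ is tight for large $n$.

The same cooriented surfaces form a hierarchy for the oppositely oriented manifold, with the same vector field. Lemma \ref{trefoil} applies equally to $K\subset-L$. So the same argument gives a tight contact structure on $-L$ inducing $\ft$.
\end{proof}

\begin{lemma}\label{guts}
Either $E$ is a product, or it is obtained from $F\times I$ by surgery on a non-separating curve $\beta\times\{1/2\}$, along a slope at distance at least $2$ from the surface framing.
\end{lemma}

\begin{proof}
We begin with two consequences of hyperbolicity. First, $\pi_1(E)$ contains no $\Z^2$. Indeed, such a subgroup of $\pi_1(M)$ has finite index in a peripheral subgroup, so it contains an element having non-zero intersection with $F$.

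Second, an incompressible product annulus in $E$ that is not parallel to the suture has both boundary curves non-separating. By \eqref{alexander} the Seifert form is non-singular, so both copies of $F$ carry the rational first homology of $E$ isomorphically. So if one boundary curve were parallel to $\partial F$, both would be, and the annulus would be essential in $M$. In particular these annuli are nice. Both observations pass to the pieces obtained by cutting $E$ along horizontal surfaces.

Cut $E$ along horizontal surfaces into horizontally prime pieces $E_i$. Then cut along a maximal system of incompressible product annuli, not parallel to each other or to the sutures, to get a reduced manifold $E'$ \cite[Propositions 2.16 and 2.18]{juhasz10}. Its components are taut and have $H_2=0$. They are still horizontally prime, because a horizontal surface in one of them extends across the annuli to a horizontal surface in $E_i$.

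A component that is not a product is not a ball, so it has $b_1\geq1$. Hierarchies of different components can be chosen independently, and $h(E')\le2$ by Lemma \ref{hierarchies}. By \eqref{vertices}, at most one component is not a product, and such a component has $b_1=1$.

If every component is a product, so is $E$. Otherwise let $N$ be the exception; its boundary is a torus. All the $E_i$ not containing $N$ are products, so we may assume that no horizontal cuts were made.

The boundary curves of the annuli are parallel in each copy of $F$. They cut it into one pair of pants $P$ and some annuli. The piece containing $P$ is not $N$, so it is $P\times I$. The rest of $E$ is irreducible, $\pi_1$-injective and bounded by a torus. By the first observation it is a solid torus. It has two sutures, which are not meridians because the annuli are incompressible. They are not longitudes because $E$ is not a product. Refilling the core of this solid torus so that they become longitudes turns $E$ into $F\times I$, as required.
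\end{proof}

\subsection{Identifying the knot}

We first show that $J=B(r',s')$ for an integer $r'$ and a rational number $s'$. We use the following fact from \cite[Section 1.2]{baker}, which rests on \cite{BM}. A genus $1$ fibred knot in a non-prime manifold has monodromy $\tau_\alpha^i\tau_\beta^j$, where $\alpha$ and $\beta$ meet once, and the manifold is $U(i)\#U(j)$. The exponents may be zero.

\smallskip
\textbf{Case 1: $E$ is a product.} Then $J$ is fibred and the fact applies directly.

\smallskip
\textbf{Case 2: $E$ is not a product.} By Lemma \ref{guts}, $(Y,J)$ is obtained from an open book $(F,\varphi)$ and its binding by surgery on a non-separating curve $\beta$ in a page. Let $X$ be the exterior of $\beta$ and $\ell$ its page framing. The slope giving $Y$ has distance at least $2$ from $\ell$.

The curve $\beta$ is primitive in both handlebodies of the genus $2$ splitting given by the open book. So $X$ has Heegaard genus at most $2$, and $X(\ell)$ has Heegaard genus at most $1$.

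We claim that $X$ is reducible. If $X(\ell)$ is $S^3$ or a lens space, this follows from Theorem \ref{known}. If $X(\ell)=S^1\times S^2$, it follows because two reducible fillings of an irreducible manifold have distance at most one \cite{GL96}.

By additivity of Heegaard genus, $X=V\#Z$, where $V$ is a solid torus, $Z$ is closed of genus $1$, and $\ell$ is a longitude of $V$. Since $Z$ is a summand of $Y$, it is a lens space.

The meridian of $V$ has distance one from $\ell$. So after composing $\varphi$ with a power of $\tau_\beta$, we may assume that $(F,\varphi)$ is an open book for $Z\#(S^1\times S^2)$. By the fact above, $\varphi=\tau_\alpha^{r'}$ for a non-separating curve $\alpha$, where $|r'|=|H_1(Z)|$.

The open book $(F,\varphi\tau_\beta)$ is a filling of $X$ along a longitude of $V$, so it gives $Z$. On the other hand, its first homology has order
$$|2-\mathrm{tr}(\tau_\alpha^{r'}\tau_\beta)|=|r'|(\alpha\cdot\beta)^2.$$
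Hence $\alpha$ and $\beta$ meet once. By the description in Section \ref{sec:construction}, $J=B(r',s')$ for some $s'$.

\smallskip
It remains to find $r'$ and $s'$. Put $s=c+1/k$. The knot $B(r',s')$ has rational Seifert matrix
$$\begin{pmatrix}-1/r'&1\\0&-1/s'\end{pmatrix},$$
so \eqref{alexander} gives $r's'=|H_1(L)|/|S|$. The same formula holds for $B(r,s)$, which has the same $L$ and $Y$. Therefore $r's'=rs$.

By uniqueness of prime decomposition, $U(r')$ is $U(r)$ or $U(s)$. In the first case $r'=\pm r$. In the second, $k\equiv\pm1\pmod{ck+1}$, so $k=\pm1$ and $r'=\pm s$. In both cases $\{r',s'\}=\pm\{r,s\}$.

With the minus sign, $J$ would be the mirror image of $B(r,s)$. It would then have a left-handed trefoil complex, contrary to Lemma \ref{trefoil}. So $J=B(r,c+1/k)$ and $K=K_{r,k}$. \qed

\section{Some observations about knots of higher genus}\label{sec:obs}

\begin{proof}[Proof of Proposition \ref{higher}]
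Apply Lemma \ref{curves} to the fibre $T$ of $B(1,r)$, as in the proof of Theorem \ref{main2}. One summand of each resulting surgery is a lens space of order $|ck+1|$.

The other is obtained from $T\times I$ by attaching a $2$-handle along a non-separating curve at each end and capping with a ball. It therefore has Heegaard genus at most $1$. Its first homology is finite because the slope is non-zero, and non-trivial because the surgery is splitting. So it is a lens space too.
\end{proof}

Our methods stop short of a classification in higher genus. A reducible surgery of slope other than $\pm1$ need not be splitting, and even a fibred knot of higher genus is not identified by a count of hierarchies. All the hyperbolic examples in this paper are related to once-punctured tori, which suggests the following.

\begin{qn}
Let $K$ be a hyperbolic null-homologous knot in a lens space with a surgery to a connected sum of lens spaces. Must $K$ lie on a once-punctured torus properly embedded in the exterior of another knot, with the surface framing as its reducing slope?
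\end{qn}

\end{document}
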